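\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Wr}{\operatorname{Wr}}

\title[An elementary proof of the degree bound from $\B^2$ to $\B^4$]
{An elementary proof of the sharp degree bound\\ for rational proper maps from $\B^2$ to $\B^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu, Shi and Yuan that the largest degree of a rational proper holomorphic map from $\B^2$ to $\B^4$ is $5$. The proof uses only Wronskians and the minors of two polynomial matrices.
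\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\B^n$ for the open unit ball of $\CC^n$, where $n\ge2$. Sufficiently regular proper holomorphic maps $\B^n\to\B^N$ are very rigid when $N-n$ is small. For $N=n$ all proper maps are automorphisms, by Alexander \cite{Alexander1977}. Faran \cite{Faran1982} found that, up to automorphisms, there are just four rational proper maps $\B^2\to\B^3$. In any codimension, Forstneri\v c \cite{Forstneric1989} showed that enough smoothness at the boundary forces a proper map to be rational, with degree bounded in terms of $n$ and $N$. Here the degree of a rational map $f=(P_1,\dots,P_N)/Q$ in lowest terms is
\[
\deg f:=\max\{\deg P_1,\dots,\deg P_N,\deg Q\}.
\]

For $n=2$, D'Angelo conjectured that the best bound is $2N-3$. It is the best bound for monomial maps, by D'Angelo--Kos--Riehl \cite{DKR2003}. Grundmeier \cite{Grundmeier2026} has recently shown that it fails for every $N\ge13$, and Chen--Gao--Yin--Yuan \cite{CGYY2026} give both bounds and counterexamples for $n\ge3$.

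Meylan \cite{Meylan2006} proved that $\deg f\le N(N-1)/2$ when $n=2$. For $N=4$ this exceeds the conjectured value by one. Hu--Shi--Yuan \cite{HSY2026} closed the gap, and our purpose is to give a simpler proof of their result.

\begin{theorem}[Hu--Shi--Yuan]\label{thm:main}
Every rational proper holomorphic map $f:\B^2\to\B^4$ satisfies
\[
\deg f\le5,
\]
and the value $5$ is attained.
\end{theorem}

\begin{remark}\label{rem:sharp}
The value $5$ is attained by the known map $(z^5,\sqrt5\,z^3w,\sqrt5\,zw^2,w^5)$; see \cite{DKR2003}. Indeed, if $X+Y=1$, then $X^5+Y^5=1-5XY(1-XY)$ and $X^3Y+XY^2=XY(1-XY)$. So the map sends the sphere to the sphere, and it is proper by the maximum principle.
\end{remark}

Here is the plan. In Section~\ref{sec:prelim} we reduce to degree six. We then introduce two integers: the number $\beta$ of base points of the map, and the degree $r$ of the curve along which the images of all lines have an inflection. In Section~\ref{sec:global} we compare the minors of two matrices and obtain $r\ge\beta+3$. In Section~\ref{sec:local} we examine the components of the curve and obtain $r\le\beta+2$.

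The only earlier proof we know is that of \cite{HSY2026}. It computes a Chern character on the flag threefold and distributes it over a divisor by Grothendieck--Riemann--Roch. It then excludes inflection curves altogether, through a long case analysis according to the ranks of two maps, the position of a line relative to the sphere, and the degree of the map on that line. We do not need to exclude these curves individually, because it is enough to count them against the base points. This removes the case analysis, and the count of minors replaces the intersection theory.

Several ingredients come from earlier work. Lemma~\ref{lem:meylan} is Meylan's argument, in a form that also appears in \cite[\S2.2]{CGYY2026}; compare Timorin \cite{Timorin}. From \cite{HSY2026} we take the statements in Lemma~\ref{lem:basic}, the idea of a global count involving $\beta$, the constant tangent space argument in Lemma~\ref{lem:line}, and the identity in Lemma~\ref{lem:nearby}(i). The number $3$ in Lemma~\ref{lem:three} corresponds to the difference $36-33$ in their proof. All of these lemmas are proved below.

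\section{Polarization, Wronskians, and reduction to degree six}\label{sec:prelim}

\subsection{Polarization}

Put $Z\cdot W=\sum Z_iW_i$. On $\CC^3$ and on $\CC^5$ let $J=\diag(1,-1,\dots,-1)$ and $\langle Z,U\rangle=Z\cdot J\overline U$. We use the same letter for a nonzero vector and for the point of projective space that it defines. The line $\{Z:Z\cdot W=0\}$ in $\PP^2$ is denoted by $L_W$. Thus the line through $Z$ and $v$ is $L_{Z\times v}$, where $\times$ is the cross product.

Let $f=(P_1,\dots,P_4)/Q:\B^2\to\B^4$ be a rational proper map of degree $d$, in lowest terms. Homogenizing $(Q,P_1,\dots,P_4)$ gives a map $F:\CC^3\to\CC^5$ whose entries are forms of degree $d$ without a common factor. Let $V$ be the span of these entries, and define a second polynomial map of degree $d$ by
\[
G(W):=J\,\overline{F(J\overline W)},
\qquad\text{so that}\qquad
\langle F(Z),F(U)\rangle=F(Z)\cdot G(J\overline U).
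\]
The zeros of $F$ in $\PP^2$ are its \emph{base points}, and there are finitely many. Let $\beta$ be their number counted with multiplicity, that is, the length of the scheme defined by the entries of $F$. Since $G$ differs from $F$ by conjugation and changes of sign, its base scheme also has length $\beta$.

Properness gives $\|f\|=1$ on the dense subset of the sphere where $Q\neq0$. Hence $F(Z)\cdot G(J\overline Z)=0$ whenever $\langle Z,Z\rangle=0$. These pairs $(Z,J\overline Z)$ form a totally real submanifold of real dimension three in the irreducible threefold $\{Z\cdot W=0\}\subset\PP^2\times\PP^2$, so they are Zariski dense in it. Therefore
\begin{equation}\label{eq:incidence}
F(Z)\cdot G(W)=0\qquad\text{for all }Z\in L_W.
\end{equation}
Differentiating along $L_W$, we get
\begin{equation}\label{eq:derivatives}
\partial_{v_1}\cdots\partial_{v_j}F(Z)\cdot G(W)=0
\qquad\text{if }Z\cdot W=v_1\cdot W=\dots=v_j\cdot W=0.
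\end{equation}
On the other hand, $F(Z)\cdot G(W)$ is not identically zero, because $\|f\|<1$ on $\B^2$.

\subsection{Wronskians along lines}

For $Z,v\in\CC^3$ set
\[
\Omega_j(Z,v):=F(Z)\wedge\partial_vF(Z)\wedge\dots\wedge\partial_v^jF(Z).
\]
By Euler's identity, $\Omega_j(Z,v)$ does not change when a multiple of $Z$ is added to $v$. The components of $\Omega_j(Z+\tau v,v)$ are the Wronskians, with respect to $\tau$, of $j+1$ entries of $F(Z+\tau v)$.

We use two standard properties of Wronskians. First, polynomials in one variable are linearly dependent exactly when their Wronskian is identically zero. Second, let $L$ be the line through $Z$ and $v$, and let $n_0<n_1<\cdots$ be the orders at $Z$ of the nonzero members of $V|_L$. Then
\begin{equation}\label{eq:orders}
\ord_{\tau=0}\Omega_j(Z+\tau v,v)=\sum_{i=0}^j(n_i-i)
\qquad\text{for } j<\dim V|_L.
\end{equation}

\begin{lemma}\label{lem:meylan}
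Let $k$ be the largest value of $\dim V|_L=\dim\Span F(L)$ over all lines $L$. Then $k\le4$ and $d\le k(k-1)/2$.
\end{lemma}

\begin{proof}
The value $k$ is taken on a general line, so $k\le4$ by \eqref{eq:incidence}. By the Zariski density noted above, we can choose $Z$ with $\langle Z,Z\rangle=0$ such that the line $L=L_{J\overline Z}$ contains no base point of $F$, and such that
\[
F(Z),\ \partial_{v_0}F(Z),\ \dots,\ \partial_{v_0}^{k-1}F(Z)
\]
is a basis of $E:=\Span F(L)$. Here $v_0$ is a second point of $L$. By \eqref{eq:incidence}, $E$ is orthogonal to the null vector $F(Z)$ for the form $\langle\ ,\ \rangle$. This form has signature $(1,4)$, so it is negative definite on the span of the other $k-1$ basis vectors. It follows that the linear equations
\begin{equation}\label{eq:cramer}
\partial_v^jF(Z)\cdot\xi=0\quad(1\le j\le k-1),\qquad \xi\in J\overline E,
\end{equation}
are independent when $v=v_0$.

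Let $v$ range over a two-dimensional complement of $\CC Z$ containing $v_0$. For general $v$ the solutions of \eqref{eq:cramer} form a one-dimensional space. By Cramer's rule it is spanned by a vector $\xi(v)$ of forms of degree $1+\dots+(k-1)$ in $v$. For $v\ne0$ we have $Z\times v=J\overline U$ with $U\in L$, so $G(Z\times v)=J\overline{F(U)}$ is a nonzero vector of $J\overline E$. It solves \eqref{eq:cramer} by \eqref{eq:derivatives}. Its entries are forms of degree $d$ in $v$ with no common factor, so $\xi(v)$ is a polynomial multiple of it. Hence $d\le k(k-1)/2$.
\end{proof}

\emph{For the rest of the paper we suppose that $d\ge6$.} Lemma~\ref{lem:meylan} then gives $d=6$ and $k=4$.

\begin{lemma}\label{lem:basic}
\textup{(i)} The entries of $F$ are linearly independent, and so are those of $G$.

\textup{(ii)} For every irreducible curve $C\subset\PP^2$ we have $\dim V|_C\ge2$. Only finitely many $Z\in\PP^2$ satisfy $\Omega_1(Z,\cdot)\equiv0$.

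\textup{(iii)} Identify $\bigwedge^4\CC^5$ with $\CC^5$ by the determinant. There is a nonzero form $\lambda$ of degree $12$ with
\begin{equation}\label{eq:lambda}
\Omega_3(Z,v)=\lambda(Z)\,G(Z\times v).
\end{equation}
\end{lemma}

\begin{proof}
(i) If $\dim V=4$, then for general $W$ all values of $F$ lie in $\Span F(L_W)$. By \eqref{eq:incidence} this gives $F(Z)\cdot G(W)\equiv0$, which is false. The statement for $G$ follows by conjugation.

(ii) Suppose that $F(C)$ is contained in $\CC\xi$ with $\xi\ne0$. A general line $L_W$ meets $C$ at a point where $F\neq0$, so $\xi\cdot G(W)=0$. This contradicts (i). If $\Omega_1(Z,\cdot)$ vanished for infinitely many $Z$, it would vanish along a curve, and $F$ would be projectively constant on that curve.

(iii) Since $k=4$, we have $\Omega_3\not\equiv0$. Both $\Omega_3(Z,v)$ and $G(Z\times v)$ annihilate $F(Z),\dots,\partial_v^3F(Z)$, so \eqref{eq:lambda} holds with a nonzero rational function $\lambda(Z,v)$. The vector $G(Z\times v)$ vanishes only if $Z$ and $v$ are dependent or span one of finitely many lines. This is a set of codimension two in $\CC^6$, so $\lambda$ is a polynomial. Finally, $\Omega_3$ has bidegree $(18,6)$ in $(Z,v)$ and $G(Z\times v)$ has bidegree $(6,6)$. Hence $\lambda$ has bidegree $(12,0)$.
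\end{proof}

The Hermitian form will not be used again. We may therefore change the coordinates $Z$ by any element of $\mathrm{SL}_3(\CC)$, changing $W$ by its inverse transpose.

\section{The global count}\label{sec:global}

Regard the components of $\Omega_2(Z,v)$ as polynomials in $v$. Let $c(Z)$ be the greatest common divisor of all their coefficients, and put
\[
r:=\deg c.
\]
We call $\{c=0\}$ the \emph{inflection curve}. Only finitely many $Z\in\PP^2$ satisfy $(\Omega_2/c)(Z,\cdot)\equiv0$.

\subsection{The matrices $A$ and $B$}

Choose general coordinates, with standard basis $e_0,e_1,e_2$. Then every base point of $G$ has $W_2\ne0$. Moreover, the line $\ell=\{Z_0=0\}$ is not contained in $\{c\lambda=0\}$, and it misses the points where $\Omega_1(Z,\cdot)\equiv0$ or $(\Omega_2/c)(Z,\cdot)\equiv0$. We parametrize the points $Z$ of $\ell$, and the lines $L_W$ through each of them, by
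\[
Z=(0,s,t),\qquad W=(a,\,bt,\,-bs).
\]
Let $R=\CC[s,t]$, and let $S_n$ be the free $R$-module of forms of degree $n$ in $(a,b)$, with basis $a^{n-j}b^j$ for $0\le j\le n$. Define
\[
R^6\xrightarrow{\ A\ }S_2^{\oplus5}\xrightarrow{\ B\ }S_8
\]
as follows. The columns of $A$ are the six vectors
\[
\partial_{W\times e_i}\partial_{W\times e_j}F(Z),\qquad 0\le i\le j\le2,
\]
and $B(\xi)=\xi\cdot G(W)$. Thus $A$ is a $15\times6$ matrix and $B$ is a $9\times15$ matrix over $R$. By \eqref{eq:derivatives}, $BA=0$.

The matrix $A$ takes a simple form in each affine chart of $\ell$. For $s=1$ put $v=(b,0,a)$; then
\[
W\times e_0=-bZ,\qquad W\times e_1=v,\qquad W\times e_2=tv-aZ.
\]
For $t=1$ put $v=(b,-a,0)$; then these three vectors are $-bZ$, $sv+aZ$ and $v$. In both charts $W=Z\times v$, and $v$ runs over a complement of $\CC Z$ as $(a,b)$ varies. By Euler's identity, invertible column operations over the coordinate ring of the chart turn the columns of $A$ into
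\begin{equation}\label{eq:columns}
a^2F,\quad abF,\quad b^2F,\quad a\,\partial_vF,\quad b\,\partial_vF,\quad \partial_v^2F,
\end{equation}
all evaluated at $Z$.

\subsection{Comparison of minors}

Let $D_A,D_B\in R$ be the greatest common divisors of the maximal minors of $A$ and of $B$.

\begin{lemma}\label{lem:three}
The forms $D_A$ and $D_B$ are nonzero, and $\deg D_A=\deg D_B+3$.
\end{lemma}

\begin{proof}
Fix a general point $Z\in\ell$. Then $\lambda(Z)\ne0$, and $G(W)\neq0$ for all $(a,b)\ne0$. By \eqref{eq:lambda}, the vectors $\partial_v^jF(Z)$ with $0\le j\le3$ form a basis of the annihilator of $G(W)$ for every $(a,b)\ne0$. So an element of the kernel of $B$ at $Z$ can be written uniquely as $\sum_{j=0}^3 q_j(a,b)\,\partial_v^jF(Z)$, where $q_j$ is regular on $\CC^2\setminus\{0\}$ and homogeneous of degree $2-j$. Such functions are polynomials, and $q_3=0$. Hence \eqref{eq:columns} is a basis of this kernel. Thus, over the fraction field of $R$, the matrix $A$ has rank $6$, the matrix $B$ has rank $9$, and the image of $A$ is the kernel of $B$.

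The Pl\"ucker coordinates of a subspace are proportional, up to signs, to the complementary Pl\"ucker coordinates of its annihilator. So there is a nonzero rational function $\Delta(s,t)$ such that
\[
A_I=\pm\Delta\,B_{I^c}
\]
for every set $I$ of six basis vectors of $S_2^{\oplus5}$. Here $A_I$ is the minor on the rows $I$, and $B_{I^c}$ is the minor on the other nine columns. (The function $\Delta$ is Cayley's determinant of the complex; see \cite[Appendix~A]{GKZ}.) By unique factorization, $D_A=\Delta D_B$ up to a constant.

It remains to find the degree of $\Delta$. Give $a^{n-j}b^j$ the weight $j$. The basis of $S_2^{\oplus5}$ has total weight $15$, and that of $S_8$ has total weight $36$. In $W$, the variable $b$ is always multiplied by $s$ or $t$, and $a$ never is. Hence the entries of $A$ in a row of weight $j$ are forms of degree $4+j$ in $(s,t)$. Likewise, a nonzero entry of $B$ in a row of weight $i$ and a column of weight $j$ has degree $i-j$. If $A_I\ne0$ and $I$ has total weight $\omega$, then
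\[
\deg A_I=24+\omega,\qquad \deg B_{I^c}=36-(15-\omega)=21+\omega.
\]
So $\Delta$ is homogeneous of degree $3$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\deg D_B\ge\beta$ and $\deg D_A\le r$. Consequently
\begin{equation}\label{eq:global}
r\ge\beta+3.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=1$. By the Smith normal form over $\CC[t]$, the cokernel of $B$ has dimension $\deg D_B(1,t)\le\deg D_B$ over $\CC$. Setting $b=1$ defines a linear map from this cokernel to
\[
\CC[a,t]\big/\bigl(G_0(a,t,-1),\dots,G_4(a,t,-1)\bigr).
\]
This algebra has dimension $\beta$, because all base points of $G$ have $W_2\ne0$. For the same reason $G(1,0,0)\ne0$, so some $G_i(a,t,-1)$ is, up to a constant, monic of degree six in $a$. The algebra is thus generated over $\CC[t]$ by $1,a,\dots,a^5$, and the map is onto. Hence $\deg D_B\ge\beta$.

Next we work in the local ring of $\ell$ at an arbitrary point $Z$, with the columns \eqref{eq:columns}. The first five are independent at $Z$. Indeed, a relation $q_0F+q_1\partial_vF=0$ gives $q_1\Omega_1(Z,v)=0$, so $q_1=0$ and then $q_0=0$. Hence some $5\times5$ minor of these five columns is a unit. Subtract a combination of them from the sixth column so that it vanishes in the rows of this minor. Each of its other entries is then a unit times a maximal minor of $A$. Therefore
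\[
\partial_v^2F\equiv q_0F+q_1\partial_vF\pmod{D_A}
\]
for some forms $q_0,q_1$ in $(a,b)$ with coefficients in the local ring. So $D_A$ divides all coefficients of $\Omega_2$. By the choice of $\ell$, some coefficient of $\Omega_2/c$ is a unit, and thus $D_A$ divides $c|_\ell$ in the local ring. This holds at every point of $\ell$, so $\deg D_A\le r$. Now \eqref{eq:global} follows from Lemma~\ref{lem:three}.
\end{proof}

\subsection{Reduction to an upper bound for $r$}

In the next section we prove the opposite estimate, under the same assumption on $d$.

\begin{proposition}\label{prop:local}
The inflection curve has degree $r\le\beta+2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A map of degree at least six would satisfy both \eqref{eq:global} and Proposition~\ref{prop:local}, which is impossible. Remark~\ref{rem:sharp} gives a map of degree five.
\end{proof}

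\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}

Let $C$ be an irreducible component of the inflection curve, and write $r_C=\ord_Cc$ and $m_C=\ord_C\lambda$. Take a general point of $C$ and a general line $L$ through it. By Lemma~\ref{lem:basic}(ii), the orders of the members of $V|_L$ at this point are $0<1<n_2<n_3$. From \eqref{eq:orders} and \eqref{eq:lambda} we get
\begin{equation}\label{eq:multiplicities}
r_C=n_2-2,\qquad m_C=n_2+n_3-5\ge2r_C.
\end{equation}
In particular, $c^2$ divides $\lambda$, and $r\le6$.

\subsection{The components of the inflection curve}

\begin{lemma}\label{lem:line}
The curve $C$ is a line. If $x$ is a linear form defining it, then $V$ has a basis
\begin{equation}\label{eq:basis}
u_1,\quad u_2,\quad xg,\quad x^3h_1,\quad x^3h_2,
\end{equation}
where $u_1|_C$ and $u_2|_C$ are linearly independent and $g|_C\ne0$.
\end{lemma}

\begin{proof}
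Let $T_Z\subset\CC^5$ be the span of the three first partial derivatives of $F$ at $Z$. It contains $F(Z)$. For general $Z\in C$ and general $v$ we have $\Omega_1(Z,v)\ne0$ and $\Omega_2(Z,v)=0$, so $\partial_v^2F(Z)\in T_Z$. By polarization, all second partial derivatives of $F$ at $Z$ lie in $T_Z$. Thus differentiation along $C$ preserves $T_Z$, and $T_Z$ equals a fixed space $T$ on a nonempty open subset of $C$.

Let $\varphi$ be an irreducible equation of $C$, and put $V_C=\{\xi\cdot F:\xi\cdot T=0\}$. The members of $V_C$ vanish on $C$ together with their first and second derivatives, so they are divisible by $\varphi^3$. They are sextics and $\dim V_C=5-\dim T\ge2$. Hence $3\deg\varphi<6$, and $C$ is a line.

A general line $L_W$ meets $C$ at a point $Z$ where $F(Z)$ and $\partial_vF(Z)$ are independent vectors of $T$, with $v$ a second point of $L_W$. If they spanned $T$, then \eqref{eq:derivatives} would give $T\cdot G\equiv0$, contrary to Lemma~\ref{lem:basic}(i). So $\dim T=3$ and $\dim V_C=2$.

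Since $\Omega_2(Z,v)=0$ for $Z,v\in C$, we have $\dim V|_C\le2$, and equality holds by Lemma~\ref{lem:basic}(ii). So the members of $V$ divisible by $x$ form a three-dimensional space. Those divisible by $x^2$ have zero gradient on $C$, and therefore belong to $V_C$. This gives the basis \eqref{eq:basis}.
\end{proof}

Complete $x$ to linear coordinates $(x,y,z)$ in any way. We regard forms on $C$ as polynomials in $y$ by setting $z=1$, and put $w:=u_1u_2'-u_2u_1'$ on $C$. Note that $w\neq0$.

\begin{lemma}\label{lem:nearby}
\textup{(i)} On $C$ we have $w=\gamma g^2$ for a nonzero constant $\gamma$.

\textup{(ii)} If $r_C\ge2$, then $\beta\ge5$.

\textup{(iii)} If $m_C\le3$, then the point $W_C$ with $L_{W_C}=C$ is a base point of $G$.
\end{lemma}

\begin{proof}
Fix $p\in\CC$ and restrict to the line $x=\varepsilon(y-p)$, $z=1$, which tends to $C$ as $\varepsilon\to0$. That is, take
\[
Z=(\varepsilon(y-p),\,y,\,1),\qquad v=(\varepsilon,1,0).
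\]
The Wronskian of $u_1,u_2,xg$ on this line is a linear combination of the components of $\Omega_2(Z,v)$, so it is divisible by $(\varepsilon(y-p))^{r_C}$ in $\CC[\varepsilon,y]$. It equals $\varepsilon H_p(y)+O(\varepsilon^2)$, where
\[
H_p:=\Wr\bigl(u_1|_C,\ u_2|_C,\ (y-p)\,g|_C\bigr).
\]
Hence $0=H_p(p)=(2g'w-gw')(p)$ for every $p$. So $w/g^2$ is constant, which proves (i).

If $r_C\ge2$, then $H_p\equiv0$, and so $(y-p)g|_C\in V|_C$ for every $p$. In homogeneous terms, $V|_C$ is spanned by $yg$ and $zg$. All entries of $F$ then lie in the ideal $(x,g)$, which defines a scheme of length $\deg g=5$. This proves (ii).

On the same line, the last three members of \eqref{eq:basis} are divisible by $\varepsilon$, $\varepsilon^3$ and $\varepsilon^3$. So the Wronskian of any four members of \eqref{eq:basis} is divisible by $\varepsilon^4$, and \eqref{eq:lambda} gives
\[
\lambda(Z)\,G(Z\times v)=O(\varepsilon^4).
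\]
For general $y$, the factor $\lambda(Z)$ has order exactly $m_C$ in $\varepsilon$. At $\varepsilon=0$ the point $Z\times v$ is $W_C$. Hence $G(W_C)=0$ if $m_C\le3$.
\end{proof}

\begin{lemma}\label{lem:two-lines}
Suppose that $\beta=0$. If $\{x=0\}$ and $\{y=0\}$ are distinct components of the inflection curve, then $x^3y^3\in V$.
\end{lemma}

\begin{proof}
Let $C=\{x=0\}$, and let $o$ be the point $x=y=0$. Since $o$ is not a base point, the members of $V$ vanishing at $o$ form a four-dimensional space. By Lemma~\ref{lem:line}, it contains the three-dimensional space spanned by $xg,x^3h_1,x^3h_2$, and also a two-dimensional space of multiples of $y^3$. So $V$ contains a nonzero form $\kappa xg+x^3h$ divisible by $y^3$, with $\kappa\in\CC$.

If $\kappa\ne0$, then $y^3$ divides $g|_C$, and $\ord_ow\ge6$ by Lemma~\ref{lem:nearby}(i). But the orders of the members of $V|_C$ at $o$ are $0$ and some $n\le6$, so $\ord_ow=n-1\le5$. Hence $\kappa=0$, and our sextic is a constant multiple of $x^3y^3$.
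\end{proof}

\subsection{End of the proof}

Suppose that $r\ge\beta+3$. Since $r\le6$, we have $\beta\le3$. By Lemmas~\ref{lem:line} and~\ref{lem:nearby}(ii), the inflection curve consists of $r$ distinct lines. By Lemma~\ref{lem:nearby}(iii), at most $\beta$ of them have $m_C\le3$. So at least three have $m_C\ge4$; let $x_1,x_2,x_3$ be equations of three such lines. As $\deg\lambda=12$, up to a constant we have
\[
\lambda=(x_1x_2x_3)^4.
\]
The form $c$ is squarefree and divides $\lambda$, so $r=3$, and therefore $\beta=0$. By Lemma~\ref{lem:two-lines}, $V$ contains $x_1^3x_2^3$ and $x_1^3x_3^3$.

Let $C=\{x_1=0\}$, and let $L$ be a general line. On $L$ the ratio $x_3/x_2$ is an affine coordinate, and it takes a finite nonzero value $\kappa$ at $L\cap C$. At this point the two members
\[
x_1^3x_2^3,\qquad x_1^3\,(x_3^3-\kappa^3x_2^3)
\]
of $V|_L$ vanish to orders exactly $3$ and $4$. Thus $(n_2,n_3)=(3,4)$, and \eqref{eq:multiplicities} gives $m_C=2$. This contradicts $m_C=4$, and Proposition~\ref{prop:local} follows. \qed

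\begin{thebibliography}{99}

\bibitem{Alexander1977}
H.~Alexander, \emph{Proper holomorphic mappings in $\CC^n$}, Indiana Univ. Math. J. \textbf{26} (1977), 137--146.

\bibitem{CGYY2026}
J.~Chen, Y.~Gao, W.~Yin and P.~Yuan, \emph{Degree estimates for rational proper maps between balls}, preprint, arXiv:2612.43394.

\bibitem{DKR2003}
J.~P. D'Angelo, \v S.~Kos and E.~Riehl, \emph{A sharp bound for the degree of proper monomial mappings between balls}, J. Geom. Anal. \textbf{13} (2003), 581--593.

\bibitem{Faran1982}
J.~J. Faran, \emph{Maps from the two-ball to the three-ball}, Invent. Math. \textbf{68} (1982), 441--475.

\bibitem{Forstneric1989}
F.~Forstneri\v c, \emph{Extending proper holomorphic mappings of positive codimension}, Invent. Math. \textbf{95} (1989), 31--61.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

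\bibitem{Grundmeier2026}
D.~Grundmeier, \emph{A note on degree estimates for proper holomorphic maps between balls}, preprint, arXiv:2612.27049.

\bibitem{HSY2026}
T.~Hu, M.~Shi and P.~Yuan, \emph{Sharp degree bound for rational proper maps from $\B^2$ to $\B^4$}, preprint, arXiv:2609.15698.

\bibitem{Meylan2006}
F.~Meylan, \emph{Degree of a holomorphic map between unit spheres from $\CC^2$ to $\CC^n$}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1023--1030.

\bibitem{Timorin}
V.~Timorin, \emph{Planarizations and maps taking lines to linear webs of conics}, arXiv:1108.1612.

\end{thebibliography}

\end{document}
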